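# A short proof of the convergence of the space-split sensitivity algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space-split sensitivity (S3) algorithm of Chandramoorthy and Wang evaluates Ruelle's linear response formula along one orbit of a hyperbolic attractor with one-dimensional unstable manifolds. We give an elementary proof of their decomposition and convergence theorems. It uses one estimate for linear recursions, the fundamental theorem of calculus, Birkhoff's theorem and mixing. It needs no anisotropic Banach spaces and no regularity of conditional densities. Hölder estimates are not needed to identify the limit, and they give the rate of convergence in one further paragraph.

## 1. Earlier proofs, and what is new

Let $\varphi_s$ be a $C^1$ family of $C^3$ diffeomorphisms with a mixing hyperbolic attractor and SRB measures $\mu_s$. Put $\varphi=\varphi_0$, $\mu=\mu_0$ and $\chi=\frac{d}{ds}\varphi_s|_{s=0}\circ\varphi^{-1}$. Ruelle [R] proved that for $J\in C^2$ the derivative of $\mu_s(J)$ at $s=0$ is

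$$\Psi=\sum_{k\ge0}\mu\big(d(J\circ\varphi^k)\cdot\chi\big).$$

The integrands grow exponentially in $k$. The S3 algorithm [CW] replaces them by bounded quantities. The main results of [CW], stated in its §4, are a decomposition theorem for $\chi$ and a convergence theorem for the algorithm.

**Earlier proofs.** The proof in [CW] occupies §§5, 6, 8 and 9 of that paper. In §6.4 it assumes a form of correlation decay with constants controlled by the supremum norm.

Chandramoorthy and Jézéquel [CJ] pointed out the gap in §6.4. They gave a complete and more direct proof, the simplest one I know of. It treats transitive $C^{2+}$ Anosov diffeomorphisms of any unstable dimension and sketches the case of attractors.

Śliwiak and Wang [SW2] extended the algorithm to higher unstable dimension. Ni [N] and Ni and Tong [NT] proved different recursive formulas for $\Psi$, based on shadowing and on derivatives of stable holonomies.

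**What is new.** We prove both theorems of [CW] at full strength, together with the rate of convergence, and without the extra assumption. Like [CW], we treat one unstable direction. Each of the three steps of the proof becomes elementary.

| Step | [CW] | [CJ] | Here |
|---|---|---|---|
| Convergence of the recursions | Six lemmas, one per field | Spectral radius bounds on spaces of sections with Hölder unstable derivatives | One estimate along a single orbit |
| Integration by parts | Disintegration, Pesin's density formula, and a boundary cancellation quoted from [R] | Smoothness of the conditional measures | Fundamental theorem of calculus on one curve, and Birkhoff's theorem |
| Identification of the limit | The extra assumption | Spectral theory on the anisotropic spaces of [GL] | Mixing and dominated convergence |

The main simplifications are in the last two rows. They also give a stronger statement: for a $C^2$ map and $C^1$ data, the partial sums of Ruelle's series and of the S3 series differ by $o(1)$.

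**Borrowed ideas.** The recursions, the contraction of the projected tangent map and the telescoping sum come from [CW]. That one mechanism governs all the recursions is stressed in [CJ]. The reading of $p$ below as a normalized acceleration is in [SW1]. Pushing forward length on an unstable curve is classical [PS]. Section 7 adapts the standard proof that hyperbolic splittings are Hölder [BS, §6.1].

## 2. Statement

### Setting

Let $\varphi$ be a $C^2$ diffeomorphism of a Riemannian manifold. Let $\Lambda$ be a compact hyperbolic attractor, with continuous invariant splitting $E^u\oplus E^s$ and $\dim E^u=1$. Thus, for some $\lambda\in(0,1)$,

$$\|d\varphi^n|_{E^s}\|,\ \|d\varphi^{-n}|_{E^u}\|\le C\lambda^n\qquad(n\ge0).$$

Write $\pi^u$ for the projection onto $E^u$ along $E^s$. Let $J$ be a $C^1$ function, and let $\chi$ be a differentiable vector field with $d\chi$ bounded on $\Lambda$. Derivatives of vector fields are covariant, and $d^2\varphi=\nabla d\varphi$. The reader may think of $\mathbb R^m$, as in [CW].

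We use the following standard background.

* **(F1)** The unstable manifolds are $C^2$ curves in $\Lambda$, tangent to $E^u$ and permuted by $\varphi$. One passes through every point of $\Lambda$, and their curvature is uniformly bounded [HP].
* **(F2)** The SRB measure $\mu$ is invariant and, as assumed in [CW], mixing. Every Borel set of full measure meets some unstable manifold in a set of positive length. The last property is immediate from the absolute continuity that defines SRB measures [Y].
* **(F3)** (Used only in §7.) For Hölder functions $f,h$, the correlations $\mu(f\circ\varphi^k\,h)-\mu(f)\mu(h)$ decay exponentially [B]. Moreover, $\frac1N\sum_{n=1}^N f\circ\varphi^n=\mu(f)+O(\sqrt{\log\log N/N})$ at $\mu$-almost every point [DP].

Ruelle's theorem is not used in the proofs. It only explains why $\Psi$ is of interest.

As in [CW], $q$ denotes the unit vector field spanning $E^u$, oriented so that $d\varphi\,q$ is a positive multiple of $q\circ\varphi$. We write $\partial$ for the arclength derivative along unstable manifolds in the direction $q$.

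### The algorithm

Fix an orbit $x_n=\varphi^nx_0$ in $\Lambda$. Let $A_n,B_n,\chi_n,d\chi_n$ be the values of $d\varphi,d^2\varphi,\chi,d\chi$ at $x_n$. A *run* starts from a unit vector $q_0$ and vectors $p_0,v_0,y_0$ at $x_0$, and continues by

$$q_{n+1}=\alpha_{n+1}^{-1}A_nq_n,\qquad \alpha_{n+1}=|A_nq_n|, \tag{1}$$

$$p_{n+1}=\alpha_{n+1}^{-2}\big(A_np_n+B_n(q_n,q_n)\big), \tag{2}$$

$$v_{n+1}=A_nv_n+\chi_{n+1}-a_{n+1}q_{n+1}, \tag{3}$$

$$y_{n+1}=\alpha_{n+1}^{-1}\big(A_ny_n+B_n(q_n,v_n)\big)+d\chi_{n+1}q_{n+1}-a_{n+1}p_{n+1}-c_{n+1}q_{n+1}. \tag{4}$$

The scalars $a_{n+1}$ and $c_{n+1}$ are determined by

$$v_{n+1}\cdot q_{n+1}=0,\qquad y_{n+1}\cdot q_{n+1}=-v_{n+1}\cdot p_{n+1}. \tag{5}$$

This is the algorithm of [CW, §4.1], where $p_0=v_0=y_0=0$ and $q_0$ is random. There a finite run-up is discarded, which changes the averages below by $O(1/N)$.

Changing the signs of $q_n,a_n,y_n$ turns a run into a run and leaves $p_n,v_n,c_n$ unchanged. So if $E^u$ has no invariant orientation, everything below remains valid with $q,\partial,a,y$ and the function $g$ of §4 defined up to a common sign. Only sign-independent quantities are integrated against $\mu$.

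### The theorem

**Theorem.** *Let $v^0$ be a vector field on $\Lambda$ that is differentiable along unstable manifolds, with $v^0$ and $\partial v^0$ bounded. Define fields $v^n$ and $a^n$ for $n\ge1$ by*

$$v^{n+1}=\varphi_*v^n+\chi-a^{n+1}q,\qquad v^{n+1}\cdot q=0, \tag{6}$$

*where $\varphi_*V=(d\varphi\,V)\circ\varphi^{-1}$.*

**(A) Decomposition.** *The fields $v^n$ and $a^n$ are differentiable along unstable manifolds. The sequences $v^n,a^n,\partial v^n,\partial a^n$ converge uniformly, with error $O(\lambda^n)$. Their limits $v,a,\partial v,\partial a$ do not depend on $v^0$.*

**(B) Convergence.** *Let $v^0$ and $\partial v^0$ be Borel, for example $v^0=0$. Split the $K$-th partial sum of $\Psi$ as $S_K+U_K$, where*

$$S_K=\sum_{k<K}\mu\big(d(J\circ\varphi^k)\cdot(\chi-a^{K-k}q)\big),\qquad U_K=\sum_{k<K}\mu\big(d(J\circ\varphi^k)\cdot a^{K-k}q\big).$$

*For $\mu$-almost every $x_0$ and every run with $q_0\notin E^s$, the limits*

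$$\widehat S=\lim_{N\to\infty}\frac1N\sum_{n=1}^N dJ(x_n)\cdot v_n,\qquad \widehat U_K=-\lim_{N\to\infty}\frac1N\sum_{k<K}\sum_{n=1}^N J(x_{n+k})\,c_n$$

*exist. As $K\to\infty$, we have $S_K\to\widehat S=\mu(dJ\cdot v)$ and $U_K-\widehat U_K\to0$. In particular, whenever Ruelle's series converges,*

$$\lim_K\widehat U_K=\lim_K U_K\qquad\text{and}\qquad\Psi=\widehat S+\lim_K\widehat U_K.$$

**(C) Rate.** *Suppose that $\varphi\in C^3$ and $\chi,J\in C^2$, as in the setting of [CW]. Then Ruelle's series converges, and $\widehat U_K$ converges exponentially fast. For $\mu$-almost every $x_0$ and each fixed $K$, the two limits in $N$ are attained with error $O(\sqrt{\log\log N/N})$.*

Part (A) is the decomposition theorem of [CW]. The bound on $\partial v^0$ is implicit in their statement and assumed in their proof. Their *stable* and *unstable contributions* are by definition $\lim S_K$ and $\lim U_K$. Since $E^s$ is a hyperplane, (B) and (C) contain their convergence theorem and its error estimate.

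## 3. The algorithm forgets its initial data

Call a run *$R$-admissible* if $|p_0|,|v_0|,|y_0|\le R$ and $|\pi^uq_0|\ge1/R$.

**Lemma 1.** *All $R$-admissible runs are uniformly bounded. Suppose two of them lie over the same orbit, and their vectors $\pi^uq_0$ point in the same direction. Then their values of $q_n,p_n,v_n,y_n,a_n,c_n$ differ by $O(\lambda^n)$. The constants depend on $R$ but not on the orbit.*

*Proof.* Write $q_0=u+s$ with $u\in E^u$ and $s\in E^s$. Then $|d\varphi^ns|/|d\varphi^nu|=O(\lambda^{2n})$. Hence $|\pi^uq_n|$ is bounded below, and $q_n$ is within $O(\lambda^{2n})$ of $d\varphi^nu/|d\varphi^nu|$. The latter vector is the same for both runs, so their values of $q_n$ and $\alpha_n$ differ by $O(\lambda^{2n})$. By compactness, $\alpha_n$ and $\alpha_n^{-1}$ are bounded.

Put $\ell_n=\alpha_1\cdots\alpha_n$, and let $P_n$ be the orthogonal projection onto $q_n^\perp$. For $k=n-j\ge1$, let $D=d\varphi^k(x_j)$, so that $Dq_j=(\ell_n/\ell_j)q_n$. We claim that

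$$\ell_j/\ell_n=O(\lambda^k),\qquad \|D\|=O(\ell_n/\ell_j),\qquad \|P_nD\|=O(\lambda^k).$$

The first bound holds because $|\pi^uq_j|$ is bounded below. For the same reason, every unit vector at $x_j$ is a bounded multiple of $q_j$ plus a bounded stable vector. Applying $D$ to this sum gives the other two bounds.

Each of $p,v,y$ obeys a linear recursion $z_{n+1}=L_nz_n+f_n$. Set

$$r_n=\alpha_{n+1}^{-1}B_n(q_n,v_n)+d\chi_{n+1}q_{n+1}-a_{n+1}p_{n+1}.$$

The coefficients are as follows. The last column uses $P_{n+1}A_nP_n=P_{n+1}A_n$, which follows from (1).

| $z$ | $L_n$ | $f_n$ | $L_{n-1}\cdots L_j$ |
|---|---|---|---|
| $p$ | $\alpha_{n+1}^{-2}A_n$ | $\alpha_{n+1}^{-2}B_n(q_n,q_n)$ | $(\ell_j/\ell_n)^2D=O(\lambda^k)$ |
| $v$ | $P_{n+1}A_n$ | $P_{n+1}\chi_{n+1}$ | $P_nD=O(\lambda^k)$ |
| $y$ | $\alpha_{n+1}^{-1}P_{n+1}A_n$ | $P_{n+1}r_n-(v_{n+1}\cdot p_{n+1})q_{n+1}$ | $(\ell_j/\ell_n)P_nD=O(\lambda^{2k})$ |

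The scalars are

$$a_{n+1}=q_{n+1}\cdot(A_nv_n+\chi_{n+1}),\qquad c_{n+1}=q_{n+1}\cdot(\alpha_{n+1}^{-1}A_ny_n+r_n)+v_{n+1}\cdot p_{n+1}.$$

Summing geometric series, we find in turn that $p,v,a,y,c$ are bounded.

The difference $\delta_n=z_n-\tilde z_n$ of two runs satisfies

$$\delta_{n+1}=L_n\delta_n+e_n,\qquad e_n=(L_n-\tilde L_n)\tilde z_n+f_n-\tilde f_n.$$

For $p$ and $v$ we have $e_n=O(\lambda^{2n})$, so

$$|\delta_n|\le C\lambda^n+C\sum_{j<n}\lambda^{n-1-j}\lambda^{2j}=O(\lambda^n).$$

The same bound follows for $a$. For $y$ we now have $e_n=O(\lambda^n)$, and the products are $O(\lambda^{2k})$. This gives the same sum in reverse order. The bound for $c$ follows. ∎

**The limit fields.** Take bounded vector fields $p^0,v^0,y^0$ on $\Lambda$. Let $p^n(x),v^n(x),y^n(x),a^n(x),c^n(x)$ be the values at time $n$ of the run started at $\varphi^{-n}x$ from the fields $(q,p^0,v^0,y^0)$. This agrees with (6).

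The fields with index $n+1$ are the values at time $n$ of the run started at the same point from $(q,p^1,v^1,y^1)$. By Lemma 1, consecutive fields therefore differ by $O(\lambda^n)$ uniformly. So they converge at this rate to bounded fields $p,v,y,a,c$.

By Lemma 1 again, the limits do not depend on $p^0,v^0,y^0$. Taking these to be zero shows that the limits are Borel. Passing to the limit in (1)–(5) shows that the values of the limit fields along any orbit form a run. Comparing with this run, after a change of sign if necessary, every $R$-admissible run satisfies

$$|p_n-p(x_n)|+|v_n-v(x_n)|+|c_n-c(x_n)|\le C_R\lambda^n. \tag{7}$$

## 4. Proof of (A)

Put $g=-q\cdot p$. Let $\gamma$ be a bounded arc of an unstable manifold, parametrized so that $\gamma'=q$. Set $\gamma_j=\varphi^j\circ\gamma$ and $\ell_j=|\gamma_j'|$. The chain rule gives

$$\gamma_{j+1}'=d\varphi\,\gamma_j',\qquad \gamma_{j+1}''=d\varphi\,\gamma_j''+d^2\varphi(\gamma_j',\gamma_j').$$

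These are exactly (1) and (2) for $q_j=\gamma_j'/\ell_j$ and $p_j=\gamma_j''/\ell_j^2$. The initial vector $p_0=\gamma''$ is bounded by (F1). Using (7) and $\ell_j'=q_j\cdot\gamma_j''$, we obtain, uniformly in $\gamma$,

$$\gamma_j''/\ell_j^2=p(\gamma_j)+O(\lambda^j),\qquad (1/\ell_j)'=g(\gamma_j)+O(\lambda^j). \tag{8}$$

Hence

$$\partial q(\gamma_j)=\ell_j^{-1}(\gamma_j'/\ell_j)'=(p+gq)(\gamma_j)+O(\lambda^j).$$

For each $j$, every point of $\Lambda$ lies on some curve $\gamma_j$. Letting $j\to\infty$ gives $\partial q=p+gq$.

Now take $p^0=p$ and $y^0=\partial v^0$, so that $p^n=p$ for all $n$. Since $a^{n+1}=q\cdot(\varphi_*v^n+\chi)$, induction shows that $a^n$ and $v^n$ are differentiable along unstable manifolds. Differentiating (6) and substituting $\partial q=p+gq$ gives

$$\partial v^{n+1}=\frac{d\varphi\,\partial v^n+d^2\varphi(q,v^n)}{|d\varphi\,q|}\circ\varphi^{-1}+d\chi\,q-a^{n+1}p-(\partial a^{n+1}+ga^{n+1})\,q,$$

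$$\partial v^{n+1}\cdot q=-v^{n+1}\cdot p.$$

These are (4) and its constraint in (5), which determine $y^{n+1}$ and $c^{n+1}$ uniquely. By induction,

$$y^n=\partial v^n,\qquad c^n=\partial a^n+ga^n. \tag{9}$$

By §3, the sequences $v^n$, $a^n$, $\partial v^n=y^n$ and $\partial a^n=c^n-ga^n$ converge uniformly with error $O(\lambda^n)$, and their limits do not depend on $v^0$. Since the convergence is uniform, the limits of the derivatives are the derivatives of the limits. ∎

## 5. Integration by parts

**Lemma 2.** *Let $f$ be a bounded function on $\Lambda$ that is differentiable along unstable manifolds. If $G=\partial f+gf$ is bounded and Borel, then $\mu(G)=0$.*

*Proof.* By Birkhoff's theorem and (F2), there are an unstable arc $\gamma$ and a set $E$ of parameters, of length $|E|>0$, such that

$$\frac1N\sum_{j<N}G(\gamma_j(t))\to\mu(G)\qquad(t\in E). \tag{10}$$

By the product rule and (8),

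$$\Big(\frac{f(\gamma_j)}{\ell_j}\Big)'=G(\gamma_j)+O(\lambda^j).$$

This derivative is bounded, so the fundamental theorem of calculus applies. As $1/\ell_j=O(\lambda^j)$, we get $\int_IG(\gamma_j)\,dt\to0$ for every parameter interval $I$.

The set $E$ can be approximated in measure by finite unions of intervals, and $G$ is bounded. So $\int_EG(\gamma_j)\,dt\to0$ as well. Integrating (10) over $E$ now gives $|E|\,\mu(G)=0$. ∎

Apply the lemma to $f=ha^n$, where $h\in C^1$. By (9),

$$\mu(dh\cdot a^nq)=-\mu(hc^n). \tag{11}$$

Taking $h=1$ gives $\mu(c^n)=0$, and hence $\mu(c)=0$.

## 6. Proof of (B)

**The averages.** Every run with $q_0\notin E^s$ is $R$-admissible for some $R$. By (7), replacing $v_n$ and $c_n$ by $v(x_n)$ and $c(x_n)$ changes each average by $O(1/N)$. Birkhoff's theorem then gives, on one set of full measure and for all $K$,

$$\widehat S=\mu(dJ\cdot v),\qquad \widehat U_K=-\sum_{k<K}\mu(J\circ\varphi^k\,c). \tag{12}$$

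**The unstable part.** By (11) with $h=J\circ\varphi^k$ and $n=K-k$,

$$\widehat U_K-U_K=\sum_{n=1}^K\mu\big(J\circ\varphi^{K-n}\,(c^n-c)\big).$$

The $n$-th term is $O(\lambda^n)$, uniformly in $K$. For fixed $n$, mixing shows that it tends to $\mu(J)\,\mu(c^n-c)=0$ as $K\to\infty$. By dominated convergence for series, $\widehat U_K-U_K\to0$.

**The stable part.** Put $T_k=\mu(d(J\circ\varphi^k)\cdot v^{K-k})$. By (6),

$$\chi-a^{K-k}q=v^{K-k}-\varphi_*v^{K-k-1}.$$

Since $\mu$ is invariant, the $k$-th term of $S_K$ is $T_k-T_{k+1}$. Therefore

$$S_K=\mu(dJ\cdot v^K)-\mu\big(d(J\circ\varphi^K)\cdot v^0\big). \tag{13}$$

The first term tends to $\mu(dJ\cdot v)$, which finishes the proof when $v^0=0$.

For general $v^0$, the last term of (13) does not involve $\chi$, so we may find its limit by taking $\chi=0$. In that case $v=0$, $c=0$ and $S_K+U_K=0$. The unstable part, already proved, gives $U_K\to0$. Hence $S_K\to0$, and (13) shows that the last term tends to $0$. ∎

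In particular, $\mu(d(J\circ\varphi^K)\cdot v)\to0$. This is the fact for which [CJ] use anisotropic spaces.

## 7. Proof of (C)

We show that $v$ and $c$ are Hölder continuous. Under the hypotheses of (C), one step of the algorithm is a $C^1$ map of the state $(x_n,q_n,p_n,v_n,y_n)$, and $c_{n+1}$ is a $C^1$ function of that state. By Lemma 1, the states of all $2$-admissible runs lie in one compact set. Let $L>1$ be a Lipschitz constant both for the step map on this set and for $\varphi^{-1}$ on $\Lambda$.

Suppose that $x,x'\in\Lambda$ are within distance $(\lambda/L^2)^n$. Then $\varphi^{-n}x$ and $\varphi^{-n}x'$ are within $(\lambda/L)^n$. Start one run at $\varphi^{-n}x$ from $(q(\varphi^{-n}x),0,0,0)$. Start another at $\varphi^{-n}x'$ from the same vectors, moved there by parallel transport. Since $\pi^u$ is uniformly continuous, both runs are $2$-admissible once $n$ exceeds a fixed constant.

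Up to time $n$, the two states stay within $O(L^n(\lambda/L)^n)=O(\lambda^n)$ of each other. By (7), the values of $v$ and $c$ at $x$ and at $x'$ differ by $O(\lambda^n)$. This is Hölder continuity with exponent $\log\lambda/\log(\lambda/L^2)$.

Since $\mu(c)=0$, (F3) shows that $\mu(J\circ\varphi^k\,c)$ decays exponentially. By (12), $\widehat U_K$ converges exponentially fast. By (B), Ruelle's series then converges too. Finally, apply the almost sure bound of (F3) to the Hölder functions $dJ\cdot v$ and $\sum_{k<K}(J\circ\varphi^k)\,c$. Together with the $O(1/N)$ replacement error of §6, this gives the stated error in $N$. ∎
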